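\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{u^\ep}
\newcommand{\ut}{\tilde u^\ep}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^N}
\newcommand{\Sp}{S^{N-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\At}{\tilde A}
\newcommand{\Bt}{\tilde B}
\newcommand{\Ft}{\tilde F}
\newcommand{\ee}{\mathbf{e}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title{Motion by anisotropic mean curvature in a rough random medium:
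well-posedness and sharp interface limit of the Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inhomogeneous and anisotropic Allen-Cahn equation, and the
associated motion by Finsler mean curvature, in a stationary Gaussian
medium on the $N$-dimensional torus. The force exerted by the medium does
not depend on time and has only H\"older regularity $\alpha$. For
deterministic forces of any regularity $\alpha<1$, distinct fronts may
collide and the level set method breaks down. We prove that almost surely
this does not happen if $\alpha>\max(0,(5-N)/4)$, that is, for
$\alpha>1/2$ in dimension three and for every $\alpha>0$ from dimension
five on. The level set equation then satisfies the comparison principle,
and smooth data have Lipschitz solutions for all times. For every
continuous initial datum, the Allen-Cahn solution develops an interface
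which follows this flow through all singularities. The proof shows that
curvature forces the interface to average the medium in its tangential
directions. It also gives the same conclusions for $C^1$ Riemannian
metrics whose scalar curvature is bounded from below in the sense of
distributions.
\end{abstract}

\section{Introduction}\label{s:intro}

The inhomogeneities met by a phase boundary in a real material are
disordered, and they are commonly modelled by stationary random fields.
Many of the standard fields have sample paths which are only H\"older
continuous. The theory of curvature driven motion past singularities, on
the other hand, requires a force which is Lipschitz continuous in space.
In this paper we show that randomness can take the place of this
regularity.

Let $\T=\R^N/2\pi\mathbb Z^N$ with $N\geq2$. We consider the problem
\[
(P^\ep)\quad\begin{cases}
u_t=\dfrac1{m(x)}\div\big[m(x)a_p(x,\n u)\big]+\dfrac1{\ep^2}f(u)
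+\dfrac1\ep\, g(x)\ell(u)&\text{in }\T\times(0,\infty),\\[6pt]
u(x,0)=u_0(x)&\text{in }\T .
\end{cases}
\]
For $g=0$ this is the equation studied by Alfaro, Garcke, Hilhorst, Matano
and Sch\"atzle \cite{AGHMS}. The last term is a local field which favours
one of the two phases. Set $\phi(x,p)=\sqrt{2a(x,p)}$. In the relative
geometry of Bellettini and Paolini \cite{BP}, the formal limit as
$\ep\to0$ is the law $V_{n,\phi}=-\kappa_\phi+g$ for the boundary of the
phase $\{u\approx1\}$. Its level set formulation is
\[
(P^0)\quad\begin{cases}
w_t=\phi(x,\n w)\Big(\dfrac1{m(x)}\div\big[m(x)\phi_p(x,\n w)\big]+g(x)\Big)
&\text{in }\T\times(0,\infty),\\[6pt]
w(x,0)=u_0(x)&\text{in }\T ,
\end{cases}
\]
which we understand in the viscosity sense (Definition \ref{d:visc}).

We assume that $f=-W'$ is smooth, that its only zeros are $0<\theta<1$, and
that
\[
f'(0)<0,\qquad f'(\theta)>0,\qquad f'(1)<0,\qquad W(0)=W(1)=0 .
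\]
The function $\ell\in C_c^\infty(\R)$ equals $\sqrt{2W}$ on $[0,1]$. The
triple $(a,m,g)$ is called the \emph{medium}. We always suppose the
following.
\begin{enumerate}
\item[(H1)] $a(x,\cdot)$ is even and homogeneous of degree two. For
$p\ne0$ it is smooth and positive, and $a_{pp}(x,p)$ is positive definite.
\item[(H2)] $a$ and all its derivatives in $p$ are of class $C^1$ on
$\T\times(\R^N\setminus\{0\})$. Moreover $m\in C^1(\T)$ is positive and
$g\in C(\T)$.
\end{enumerate}
For $u_0\in C(\T)$, Problem $(P^\ep)$ has a unique weak solution $\ue$,
which is bounded and continuous (see Section \ref{s:comp}).

\begin{rem}\label{r:collide}
These hypotheses do not make $(P^0)$ well posed, even for H\"older
continuous forces. Take $a=|p|^2/2$, $m=1$ and
$g=\operatorname{sgn}(\sin x_1)|\sin x_1|^\alpha$ with $0<\alpha<1$. A
planar front $\{x_1=s(t)\}$ with the phase $1$ on its right moves by
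$\dot s=-g(s)$. The fronts issued from $s=1$ and $s=-1$ collide at $s=0$ in
finite time. Thus they cannot be two level sets of a continuous function.
\qed
\end{rem}

\begin{defi}
A real random field $\zeta=\sum_{k\in\mathbb Z^N}\hat\zeta(k)e^{ik\cdot x}$
is of class $\mathcal G_\alpha$ if it is centered, stationary and Gaussian,
and $\E|\hat\zeta(k)|^2\leq C(1+|k|)^{-N-2\alpha}$.
\end{defi}

The model case is the Mat\'ern field, for which
$\E|\hat\zeta(k)|^2=(1+|k|^2)^{-N/2-\alpha}$. For $0<\alpha<1$ its sample
paths are H\"older continuous of each order less than $\alpha$, and are not
Lipschitz on any open set. We put
\[
\alpha_N:=\max\Big(0,\frac{5-N}4\Big).
\]
Our main result is the following.

\begin{thm}[Well-posedness and sharp interface limit in a random medium]
\label{t:main}
Let $\alpha>\alpha_N$. Let $\zeta$ be of class $\mathcal G_\alpha$, and let
$Z=(Z_1,\dots,Z_l)$ have components of class $\mathcal G_{1+\alpha}$; no
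independence is required. Suppose that
\[
a(x,p)=\mathbf a(x,Z(x),p),\qquad m(x)=\mathbf m(x,Z(x)),\qquad
g=g_0+\zeta ,
\]
where $\mathbf a$ is smooth for $p\neq0$ and satisfies {\rm(H1)},
$\mathbf m$ is smooth and positive, and $g_0$ is Lipschitz. Then, with
probability one, the following hold simultaneously for all initial data.
\begin{enumerate}
\item[(i)] If $w^-$ is a sub-solution and $w^+$ a super-solution of the
equation in $(P^0)$, and $w^-\le w^+$ at $t=0$, then $w^-\leq w^+$ for all
$t\geq0$.
\item[(ii)] For every $u_0\in C(\T)$, Problem $(P^0)$ has a unique
continuous solution $w$ on $\T\times[0,\infty)$. If $u_0$ is smooth, then
\begin{equation}\label{e:lip}
\|\n w(\cdot,t)\|_{L^\infty}\leq
Ce^{Ct}\big(\|\n u_0\|_{L^\infty}+\|\Delta u_0\|_{L^1}\big)
\quad\text{for all }t\geq0,
\end{equation}
where $C$ depends only on the realization of the medium.
\item[(iii)] For every $u_0\in C(\T)$, as $\ep\to0$,
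\[
\ue\to\begin{cases}
1&\text{locally uniformly in }\{w>\theta,\ t>0\},\\
0&\text{locally uniformly in }\{w<\theta,\ t>0\}.
\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{cor}[Convergence]\label{c:ae}
Suppose that {\rm(ii)} and {\rm(iii)} hold, and let $u_0\in C(\T)$. For all
but countably many $c\in\R$, the solution of $(P^\ep)$ with initial datum
$u_0+c$ converges to the characteristic function of $\{w+c>\theta\}$ almost
everywhere in $\T\times(0,\infty)$.
\end{cor}

The theorem is already of interest for the isotropic law
$V=-\kappa+\zeta(x)$. By \eqref{e:lip}, different level sets of a smooth
datum approach each other at most exponentially fast, whatever
singularities they go through. Since the exceptional event does not depend
on $u_0$, the datum may be chosen with full knowledge of the medium.

\begin{rem}
For $N\geq5$ all exponents $\alpha>0$ are allowed. This is the whole range
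in which the Mat\'ern field is a bounded function. For $N=2,3,4$ the
conditions are $\alpha>3/4$, $\alpha>1/2$ and $\alpha>1/4$, and we do not
know whether they are optimal. In contrast with \cite{AGHMS}, we treat no
boundary and obtain no estimate of the thickness of the layer.\qed
\end{rem}

Our second result concerns deterministic Riemannian media. Let $\gamma$ be
a metric on $\T$ with Christoffel symbols $\Gamma^k_{ij}$, and set
\[
Y^k=\gamma^{ij}\Gamma^k_{ij}-\gamma^{ik}\Gamma^j_{ij}.
\]
The scalar curvature $R_\gamma$ is the sum of $\partial_kY^k$ and of a term
quadratic in the first derivatives of $\gamma$. Hence it makes sense as a
distribution when $\gamma\in C^1$; see Lee and LeFloch \cite{LL}. For
$\gamma,\Psi\in C^1$, a distributional lower bound on
$R_\gamma-2\Delta_\gamma\Psi$ is equivalent to
\begin{equation}\label{e:scal}
\partial_k\big(Y^k-2\gamma^{kl}\partial_l\Psi\big)\geq-K
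\quad\text{in }\mathcal D'(\T)\text{, for some constant }K .
\end{equation}

\begin{thm}[Metrics with a scalar curvature bound]\label{t:scal}
Let $a=\frac12\gamma^{ij}p_ip_j$ and $m=e^\Psi\sqrt{\det\gamma}$, where
$\gamma$ and $\Psi$ are of class $C^1$ and satisfy \eqref{e:scal}. Let $g$
be Lipschitz. Then {\rm(i)}, {\rm(ii)} and {\rm(iii)} hold.
\end{thm}

The usual estimate of the distance between two mean curvature flows rests
on a lower bound for the Ricci curvature \cite{Il}. No such bound is
assumed here.

Both theorems come from one deterministic criterion. The equation in
$(P^0)$ can be written as
\begin{equation}\label{e:E}
w_t=\HH(x,\n w,D^2w),\qquad
\HH(x,p,X)=\tr\big(A(x,\nu)X\big)+F(x,\nu)|p|,\quad\nu=\frac p{|p|},
\end{equation}
where
\begin{equation}\label{e:AF}
A=\phi\,\phi_{pp},\qquad
F=\phi\Big(\sum_i\phi_{x_ip_i}+\n\ln m\cdot\phi_p+g\Big).
\end{equation}
We call $F$ the \emph{force}. Under (H2) it is merely continuous in $x$.

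\begin{defi}\label{d:adm}
The force $F$ is \emph{admissible} if there are a constant $K\ge 0$ and a
continuous map $B:\T\times\Sp\to\R^N$ such that $B(x,\nu)\cdot\nu=F(x,\nu)$
and
\[
|B|\leq K,\qquad|B(x,\nu)-B(x,\nu')|\leq K|\nu-\nu'|,\qquad
\div_xB(\cdot,\nu)\leq K\ \text{ in }\mathcal D'(\T)
\]
for all $x,\nu,\nu'$.
\end{defi}

The part of $B(x,\nu)$ orthogonal to $\nu$ has no effect on the motion. We
are free to choose it, for each direction $\nu$, so as to cancel the normal
derivative of the force.

\begin{thm}\label{t:crit}
Assume {\rm(H1)} and {\rm(H2)}. If the force is admissible, then {\rm(i)},
{\rm(ii)} and {\rm(iii)} hold.
\end{thm}

The paper is arranged as follows. In Section \ref{s:media} we check that
the media of Theorems \ref{t:main} and \ref{t:scal} have admissible forces.
Section \ref{s:grad} contains the central estimate, a gradient bound for
smooth approximations of $(P^0)$ which involves no derivative of $F$ in
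$x$. Comparison principles are proved in Section \ref{s:comp}. Sections
\ref{s:gen} and \ref{s:motion} deal with the generation and the motion of
the diffuse interface, and Section \ref{s:proof} completes the proofs.

We now describe earlier work. In \cite{AGHMS} the medium satisfies
$a\in C^{3+\vartheta}$ and $m\in C^2$, and convergence is proved, with a
layer of thickness $O(\ep)$, as long as the limit interface is smooth. The
level set method is due to Evans and Spruck \cite{ES} and to Chen, Giga and
Goto \cite{CGG}; see also \cite{Giga}. Convergence past singularities goes
back to Evans, Soner and Souganidis \cite{ESS}. For anisotropic equations we
refer to \cite{ElS,GOS}, and for general frameworks covering regular
inhomogeneous media to \cite{BS,BDL}. Sections \ref{s:gen} and
\ref{s:motion} follow the geometric approach of the last two papers, with a
barrier adapted to $C^1$ coefficients.

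For a force that is not Lipschitz, the known results mainly concern
existence. Chambolle, De Gennaro and Morini \cite{CDM} construct sub- and
super-solutions of inhomogeneous anisotropic flows with a continuous
forcing, and they assume a Lipschitz forcing in order to identify the two.
Takasao and Tonegawa \cite{TT} construct Brakke flows with a Sobolev
transport term. Estimates for curves and graphs under weak assumptions on
the forcing are found in \cite{CNV,MT}. Closest to our setting is the
recent work of Kr\"amer, Laux and Takasao \cite{KLT} on isotropic flows
with rough weights. They assume that the logarithm of the weight is
semiconcave, and show with planar fronts that shocks may form otherwise. The
weights of Theorem \ref{t:main} are in general not semiconcave. In the study
of forced curvature flow in random media, Lipschitz continuity of the force
is a standing assumption; see for instance \cite{AC,FI}. We know of no
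earlier uniqueness theorem for level set flow in a H\"older continuous
Gaussian medium.

For ordinary differential equations, averaging is known to restore
uniqueness. This was shown for irregular driving paths by Catellier and
Gubinelli \cite{CG}, and for random H\"older velocity fields by Colombo,
Hess-Childs and Rowan \cite{CHR}. There the average is taken along a
trajectory. Here it is taken along the interface, and it is also effective
for interfaces at rest. The idea that an elastic object averages frozen
disorder is due to Larkin \cite{La}. Gradient estimates by iteration on a
graph are classical \cite{LU,MS}, and we use the form of Moser's iteration
given by Alikakos \cite{Al}. Theorem \ref{t:scal} is inspired by the way
Schoen and Yau \cite{SY} bring the scalar curvature into the second
variation of area.

\section{Rough media and the anisotropic context}\label{s:media}

\subsection{The anisotropic operators}

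As in \cite{AGHMS}, we write $\Delta_\phi u=m^{-1}\div[m\,a_p(x,\n u)]$. By
homogeneity, $a_p\cdot p=2a$ and $a_{pp}\,p=a_p=\phi\phi_p$. The map $a_p$
is Lipschitz in $p$, and $|a_p(x,p)-a_p(y,p)|\le C|p||x-y|$. Hence, for
every $z$ of class $C^2$,
\begin{equation}\label{e:lap}
|\Delta_\phi z|\leq C\big(|\n z|+|D^2z|\big)\quad\text{almost everywhere.}
\end{equation}
The symmetric matrix $A$ in \eqref{e:AF} equals
$a_{pp}-\phi_p\otimes\phi_p$. The Cauchy-Schwarz inequality for the form
$a_{pp}$ and compactness give $\lambda_0>0$ such that
\begin{equation}\label{e:A}
A\in C^1(\T\times\Sp),\qquad A\nu=0,\qquad
A\xi\cdot\xi\geq\lambda_0|\xi|^2\ \text{ for }\xi\perp\nu .
\end{equation}
The proofs of (i) and (ii) use no other property of $A$.

\subsection{Gaussian media}

We call a function $\zeta\in C(\T)$ \emph{tame} if there is a continuous
map $b:\T\times\Sp\to\R^N$, Lipschitz in $\nu$ uniformly in $x$, such that
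\[
b(x,\nu)\cdot\nu=\zeta(x),\qquad
\sup_\nu\|\div_xb(\cdot,\nu)\|_{L^\infty}<\infty .
\]
Lipschitz functions are tame, with $b=\zeta\nu$.

\begin{lem}\label{l:module}
A finite sum $F=\sum_jc_j(x,\nu)\zeta_j(x)$, with $\zeta_j$ tame and
$c_j\in C^1(\T\times\Sp)$, is admissible.
\end{lem}

\begin{proof}
Take $B=\sum_jc_jb_j$. Then
$\div_xB=\sum_j(c_j\div_xb_j+\n_xc_j\cdot b_j)$ is bounded.
\end{proof}

\begin{prop}\label{p:gauss}
If $\alpha>\alpha_N$, a field $\zeta$ of class $\mathcal G_\alpha$ is almost
surely continuous and tame.
\end{prop}

\begin{proof}
Fix an even function $\eta\in C_c^\infty(\R^N)$ which equals $1$ for
$|\xi|\le1$ and vanishes for $|\xi|\geq2$. For $\lambda=1,2,4,\dots$ let
$\mathcal S_\lambda=\{k\in\mathbb Z^N:\lambda\leq|k|<2\lambda\}$. For
$k\in\mathcal S_\lambda$ and $\nu\in\Sp$ we set $k_\nu=k-(k\cdot\nu)\nu$ and
\[
\beta(k,\nu)=\nu-\Big(1-\eta\big(k_\nu/\sqrt\lambda\big)\Big)
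\frac{(k\cdot\nu)\,k_\nu}{|k_\nu|^2},\qquad
b_\lambda(x,\nu)=\sum_{k\in\mathcal S_\lambda}
\hat\zeta(k)\beta(k,\nu)e^{ik\cdot x}.
\]
The vector $\beta$ is smooth in $\nu$ and even in $k$, so $b_\lambda$ is
real. Moreover
\begin{equation}\label{e:beta}
\beta\cdot\nu=1,\qquad
k\cdot\beta=\eta\big(k_\nu/\sqrt\lambda\big)\,k\cdot\nu .
\end{equation}
Thus only the frequencies which are almost parallel to $\nu$ contribute to
$\div_xb_\lambda$. Derivatives of $k_\nu$ with respect to $\nu$ are
$O(\lambda)$, and therefore
\begin{equation}\label{e:dbeta}
|D_\nu^j\beta(k,\nu)|\leq
C\bigg(\frac\lambda{\max(|k_\nu|,\sqrt\lambda)}\bigg)^{j+1},
\qquad j=0,1,2 .
\end{equation}
By comparing with the volume of a cylinder we obtain, uniformly in $\nu$,
\begin{equation}\label{e:count}
\#\{k\in\mathcal S_\lambda:|k_\nu|\leq r\}\leq C\lambda r^{N-1}
\quad\text{for }r\geq1 .
\end{equation}

Fix $(x,\nu)$. By stationarity the coefficients $\hat\zeta(k)$ are
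orthogonal in $L^2(\mathbb P)$. Hence \eqref{e:beta} and \eqref{e:count}
give
\[
\E|\div_xb_\lambda|^2\leq
C\lambda^{-N-2\alpha}\cdot\lambda^2\cdot\lambda^{1+(N-1)/2}
=C\lambda^{(5-N)/2-2\alpha}.
\]
Next we use \eqref{e:dbeta} and \eqref{e:count}, and sum over the radii
$r=2^j\sqrt\lambda\leq4\lambda$, $j\ge0$:
\begin{align*}
\E\big(|b_\lambda|^2+|D_\nu b_\lambda|^2\big)
&\leq C\lambda^{-N-2\alpha}\sum_r\lambda r^{N-1}\frac{\lambda^4}{r^4}\\
&\leq C(1+\ln\lambda)\lambda^{-2\alpha}\max\big(1,\lambda^{(5-N)/2}\big).
\end{align*}
Let $\kappa=(\alpha-\alpha_N)/3>0$. The centered Gaussian vector
$X_\lambda=(b_\lambda,D_\nu b_\lambda,\div_xb_\lambda)$ then satisfies
$\E|X_\lambda|^2\leq C\lambda^{-4\kappa}$, so that
\begin{equation}\label{e:tail}
\mathbb P\big(|X_\lambda(x,\nu)|>\lambda^{-\kappa}\big)
\leq C\exp(-c\lambda^{2\kappa}).
\end{equation}

By \eqref{e:dbeta}, the Lipschitz constant of $X_\lambda$ in $(x,\nu)$ is at
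most $C\lambda^2\sum_{k\in\mathcal S_\lambda}|\hat\zeta(k)|$. This sum has
expectation at most $C\lambda^{N/2}$. By Markov's inequality and the
Borel-Cantelli lemma, it is almost surely smaller than $\lambda^N$ for all
large $\lambda$. Now take a net of $\T\times\Sp$ with mesh $\lambda^{-N-3}$
and with polynomially many points. Applying \eqref{e:tail} at these points,
and the Borel-Cantelli lemma again, we find that almost surely
\[
\sup_{x,\nu}|X_\lambda|\leq\lambda^{-\kappa}+C\lambda^{-1}
\quad\text{for all large }\lambda .
\]
Hence $b=\hat\zeta(0)\nu+\sum_\lambda b_\lambda$ converges uniformly,
together with $D_\nu b$ and $\div_xb$. By \eqref{e:beta} we have
$b\cdot\nu=\zeta$.
\end{proof}

\subsection{Riemannian media}

\begin{prop}\label{p:riem}
Under the hypotheses of Theorem \ref{t:scal}, the force is admissible.
\end{prop}

\begin{proof}
Let $n_k=\nu_k/\phi(x,\nu)$, $n^k=\gamma^{kl}n_l$ and
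$P^{ij}=\gamma^{ij}-n^in^j$. Then $A=P$ and
\[
F=\big(-P^{ij}\Gamma^k_{ij}+\gamma^{kl}\partial_l\Psi\big)\nu_k+g\phi .
\]
We introduce the vector field
\[
X^k=-\tfrac12\big(n^k\gamma^{lq}-n^l\gamma^{kq}\big)n^j\,
\partial_l\gamma_{qj}.
\]
The coefficient of $\partial_l\gamma_{qj}$ is of class $C^1$ and is
antisymmetric in $(k,l)$. The second derivatives of $\gamma$ therefore
cancel in $\partial_kX^k$, and this distribution is a bounded function,
uniformly in $\nu$. The formula for the Christoffel symbols gives
\begin{align*}
\Gamma^k_{ij}P^{ij}n_k&=P^{ij}n^q
\big(\partial_i\gamma_{jq}-\tfrac12\partial_q\gamma_{ij}\big),\\
Y^kn_k&=P^{ij}n^q\big(\partial_i\gamma_{jq}-\partial_q\gamma_{ij}\big),\\
X^kn_k&=-\tfrac12P^{ij}n^q\,\partial_i\gamma_{jq}.
\end{align*}
Hence $(X^k-\frac12Y^k)\nu_k=-P^{ij}\Gamma^k_{ij}\nu_k$. It follows that
\[
B^k=X^k-\tfrac12\big(Y^k-2\gamma^{kl}\partial_l\Psi\big)+g\phi\,\nu_k
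\]
satisfies $B\cdot\nu=F$. This field is continuous and is Lipschitz in
$\nu$, and its divergence is bounded from above by \eqref{e:scal}.
\end{proof}

\section{A gradient estimate for the interface motion equation}
\label{s:grad}

We begin with a formal computation, which is not used later. For the law
$V=-\kappa+g$, the function $s=\ln|\n w|$ satisfies along a level surface
$\Sigma$
\[
s_t=\Delta_\Sigma s-|\n_\Sigma s|^2-|h|^2+\partial_\nu g ,
\]
where $h$ is the second fundamental form. The maximum principle needs a
bound on $\partial_\nu g$. If $g=B\cdot\nu$, however, then
$\partial_\nu g=\div_xB-\div_\Sigma B+O(|h|)$. The tangential divergence can
be integrated by parts, and the term $O(|h|)$ is absorbed by $-|h|^2$.

The exponent $\alpha_N$ has a similar explanation. A surface of bounded
curvature stays within $1/\lambda$ of its tangent plane over a distance
$\lambda^{-1/2}$. At frequency $\lambda$ it thus averages about
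$\lambda^{(N-1)/2}$ independent values of $\partial_\nu g$, each of size
$\lambda^{1-\alpha}$. The average has size $\lambda^{(5-N)/4-\alpha}$.

In the rest of this section we assume \eqref{e:A} and that $F$ is
admissible. Constants depend only on $N$, $\lambda_0$, $\|A\|_{C^1}$ and
$K$.

\subsection{Approximation by graphs}

Following Evans and Spruck \cite{ES}, we replace level sets by steep graphs
in $\T\times\R$. Let $\delta>0$ be small. We mollify $B$ in $x$, and average
$B(x,R\nu)$ against a smooth kernel over rotations $R$ close to the
identity. This gives smooth fields $B_\delta\to B$, uniformly as
$\delta\to0$, which satisfy the three inequalities of Definition
\ref{d:adm}. We smooth $A$ in the same way and multiply the result on both
sides by $I-\nu\otimes\nu$. This gives smooth matrices $A_\delta\to A$,
bounded in $C^1$, which satisfy \eqref{e:A} with $\lambda_0/2$.

Fix a smooth function $\chi:\R\to[0,1]$, equal to $1$ near $0$ and supported
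in $[-\frac12,\frac12]$. For $n=(n',n_{N+1})\in S^N$ write $\nu=n'/|n'|$,
$\chi=\chi(n_{N+1})$ and $\Pi=I-n\otimes n$. We define
\begin{align*}
\At(x,n)&=\Pi\left[\chi\begin{pmatrix}A_\delta(x,\nu)+\nu\otimes\nu&0\\0&1
\end{pmatrix}+(1-\chi)I\right]\Pi,\\
\Bt(x,n)&=\big(\chi B_\delta(x,\nu),0\big),\qquad\Ft=\Bt\cdot n .
\end{align*}
These functions are smooth on $\T\times S^N$. We regard them as functions of
$X=(x,y)\in\T\times\R$ which do not depend on $y$. For some $\lambda_1>0$
and uniformly in $\delta$,
\begin{equation}\label{e:lift}
\begin{gathered}
\At n=0,\qquad\At\xi\cdot\xi\geq\lambda_1|\xi|^2\ \text{ for }\xi\perp n,\\
\|\At\|_{C^1}+|\Bt|+|D_n\Bt|\leq C,\qquad\div_X\Bt\leq K .
\end{gathered}
\end{equation}
At $n=(\nu,0)$, the upper left $N\times N$ block of $\At$ is
$A_\delta(x,\nu)$, and $\Bt=(B_\delta(x,\nu),0)$.

Given $u_0\in C^\infty(\T)$, we consider the problem
\begin{equation}\label{e:approx}
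\begin{gathered}
w_t=\sum_{i,j\leq N}\At^{ij}(x,n)\,\partial_{ij}w
+\sum_{i\leq N}\Bt^i(x,n)\,\partial_iw,\qquad w(\cdot,0)=u_0,\\
n=\frac{(\n w,-\delta)}{\sqrt{\delta^2+|\n w|^2}}.
\end{gathered}
\end{equation}

\begin{prop}\label{p:grad}
Problem \eqref{e:approx} has a smooth solution on $\T\times[0,\infty)$. It
satisfies $|w|\leq\|u_0\|_{L^\infty}$, $|w_t|\leq C\|u_0\|_{C^2}$ and
\begin{equation}\label{e:grad}
\|\n w(\cdot,t)\|_{L^\infty}\leq Ce^{Ct}\,\Theta,\qquad
\Theta:=\delta+\|\n u_0\|_{L^\infty}+\|\Delta u_0\|_{L^1}.
\end{equation}
\end{prop}

The principal part of \eqref{e:approx} is at least $\lambda_1n_{N+1}^2I$. So
the equation is uniformly parabolic when $\n w$ is bounded. By the classical
theory (\cite[Chapter VI]{LSU}, \cite[Chapter XII]{Li}), a smooth solution
exists and can be continued as long as $w$ and $\n w$ stay bounded. The
bounds on $w$ and $w_t$ follow from the maximum principle, since $w_t$
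solves a linear equation without zeroth order term. It remains to prove
\eqref{e:grad} on an interval $[0,T]$ where the smooth solution exists.

\subsection{Evolution of the slope}

Let $\Sigma_t=\{y=w(x,t)/\delta\}$. This is a compact hypersurface of
$\T\times\R$ with unit normal $n$. Until the end of the section, $\n$ and
$\div_\Sigma$ act along $\Sigma_t$ (except in $\n w$ and $\n u_0$), and
$\top$ denotes the tangential part. We let $h=\n n$ be the second
fundamental form, $H=\tr h$, and $d\mu$ the area element. With $\ee$ the
unit vector of the $y$-axis, we set
\[
v=\sqrt{1+|\n w|^2/\delta^2},\qquad\omega=\frac1v=-n\cdot\ee,\qquad s=\ln v .
\]
The function $w/\delta-y$ has ambient gradient $vn$, and the tangential part
of its Hessian is $vh$. Hence \eqref{e:approx} says that $\Sigma_t$ moves
with velocity $-Sn$, where
\[
S=\At:h+\Ft,\qquad|S|\leq C(1+|h|).
\]
We write $\partial_t$ for the derivative along this normal motion. Then
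$\partial_tn=\n S$ and $\partial_t\,d\mu=-SH\,d\mu$.

\begin{lem}\label{l:slope}
On $\Sigma_t$ we have
\begin{equation}\label{e:slope}
\partial_ts\leq\div_\Sigma\big(\At\n s-\Bt^\top\big)
-\frac{\lambda_1}2|h|^2+C\big(1+|\n s|^2\big).
\end{equation}
\end{lem}

\begin{proof}
We have $\ee^\top=\ee+\omega n$. Thus $\n\omega=-h\ee^\top$, and the
covariant derivative of $\ee^\top$ is $\omega h$. By the Codazzi equations,
\begin{equation}\label{e:hess}
\n^2\omega=-\n_{\ee^\top}h-\omega h^2 .
\end{equation}
If a function $\Phi(X,n)$ does not depend on $y$, its derivative along
$\Sigma_t$ in the direction $\ee^\top$ is
\[
D_X\Phi\cdot\ee^\top+D_n\Phi\cdot h\ee^\top
=\omega\,n\cdot D_X\Phi-D_n\Phi\cdot\n\omega .
\]
We apply this to $\At$ and $\Ft$ in the identity
$\partial_t\omega=-\n_{\ee^\top}S$. Using \eqref{e:hess} and \eqref{e:lift},
we obtain
\[
\partial_t\omega=\At:\n^2\omega+\omega\,\At:h^2-\omega\,n\cdot D_X\Ft
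+O\big((\omega+|\n\omega|)|h|+|\n\omega|\big).
\]
Since $s=-\ln\omega$, this becomes
\begin{equation}\label{e:s}
\partial_ts=\At:\n^2s-\At\n s\cdot\n s-\At:h^2+n\cdot D_X\Ft
+O\big((1+|\n s|)(1+|h|)\big).
\end{equation}

The only term which is not controlled uniformly in $\delta$ is
$n\cdot D_X\Ft$. Let $\tau_1,\dots,\tau_N$ be an orthonormal basis of the
tangent space. Then
\[
n\cdot D_X\Ft=n\cdot(D_X\Bt)n=\div_X\Bt-\sum_i\tau_i\cdot(D_X\Bt)\tau_i .
\]
On the other hand, we may compute the tangential divergence of the field
$X\mapsto\Bt(X,n(X))$ in two ways:
\[
\sum_i\tau_i\cdot(D_X\Bt)\tau_i+\sum_i\tau_i\cdot(D_n\Bt)h\tau_i
=\div_\Sigma\Bt^\top+H\,\Bt\cdot n .
\]
By \eqref{e:lift}, these two identities yield
\[
n\cdot D_X\Ft\leq K-\div_\Sigma\Bt^\top+C|h| .
\]
Finally, $\At:\n^2s=\div_\Sigma(\At\n s)+O((1+|h|)|\n s|)$ and
$\At:h^2\geq\lambda_1|h|^2$. We insert these relations in \eqref{e:s} and
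conclude by Young's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{p:grad}}

The area of $\Sigma_t$ can be of order $1/\delta$, so we localize in $y$.
For $y_0\in\R$ let
$\rho=\rho_{y_0}(y)=\exp\big(-\sqrt{1+(y-y_0)^2}\big)$, which satisfies
$|\rho'|\leq\rho$. We set
\[
V=\frac{\delta v}\Theta,\qquad
M_q=\sup_{0\le t\leq T}\ \sup_{y_0\in\R}\int_{\Sigma_t}V^q\rho_{y_0}^2\,d\mu .
\]

\subsubsection{The initial time}

At $t=0$ we have $V\leq1$. Let $R$ be the primitive of $\rho^2$ which
vanishes at $-\infty$; it is bounded independently of $y_0$. Since
$d\mu=v\,dx$, we find, for all $q\geq1$,
\begin{equation}\label{e:init}
\begin{aligned}
\int_{\Sigma_0}V^q\rho^2\,d\mu
&\leq\frac1\Theta\int_{\T}\Big(\delta+\frac{|\n u_0|^2}\delta\Big)
\rho^2\Big(\frac{u_0}\delta\Big)dx\\
&\leq C-\frac1\Theta\int_{\T}R\Big(\frac{u_0}\delta\Big)\Delta u_0\,dx\leq C .
\end{aligned}
\end{equation}

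\subsubsection{An energy inequality}

Let $z=V^{q/2}\rho$ and
$\mathcal E(z)=\int_{\Sigma_t}\big(|\n z|^2+(1+|h|^2)z^2\big)d\mu$. We have
$\n z^2=z^2(q\n s+2\n\rho/\rho)$, $|\n\rho|\leq\rho$ and
$|\partial_t\rho|\leq|S|\rho$. We multiply \eqref{e:slope} by $qz^2$ and
integrate by parts. Taking into account the variation of $\rho$ and of
$d\mu$, we get
\begin{align*}
\frac d{dt}\int z^2d\mu\leq\int z^2\Big[&-\lambda_1q^2|\n s|^2+Cq^2|\n s|
+Cq(1+|\n s|^2)\\
&-\frac{\lambda_1q}2|h|^2+C(1+|h|^2)\Big]d\mu .
\end{align*}
There is a constant $q_0\geq2$ such that, for $q\geq q_0$, the bracket is at
most $-\frac12\lambda_1q^2|\n s|^2-|h|^2+Cq^2$. Since
$|\n z|^2\leq z^2(\frac12q^2|\n s|^2+2)$, it follows that
\begin{equation}\label{e:energy}
\frac d{dt}\int z^2d\mu+c\,\mathcal E(z)\leq Cq^2\int z^2d\mu
\qquad\text{for }q\geq q_0 .
\end{equation}
In particular, by \eqref{e:init} and Gronwall's lemma,
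\begin{equation}\label{e:start}
M_{q_0}\leq Ce^{CT}.
\end{equation}

\subsubsection{Iteration}

The Michael-Simon inequality \cite{MS} states that, on a compact
$N$-dimensional submanifold of a Euclidean space with mean curvature vector
$\vec H$,
\[
\|\varphi\|_{L^{N/(N-1)}}\leq
C\int\big(|\n\varphi|+|\vec H||\varphi|\big)d\mu
\]
for all $\varphi\in C^1$, where $C$ depends only on the dimensions. We embed
$\T\times\R$ isometrically in $\R^{2N+1}$, as a product of circles and a
line. Then $|\vec H|\leq C(1+|h|)$ on $\Sigma_t$, and the choice
$\varphi=z^2$ gives
\[
\|z\|_{2N/(N-1)}^2\leq C\|z\|_2\,\mathcal E(z)^{1/2}.
\]
By H\"older's inequality,
$\|z\|_2^{N+1}\leq\|z\|_1\|z\|_{2N/(N-1)}^N$. Hence
$\|z\|_2^{2+4/N}\leq C\mathcal E(z)\|z\|_1^{4/N}$, and so
\begin{equation}\label{e:nash}
\|z\|_2^2\leq\tau\,\mathcal E(z)+C\tau^{-N/2}\|z\|_1^2
\quad\text{for all }\tau>0 .
\end{equation}
Next we note that
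$\rho_{y_0}(y)\leq C\int_\R\rho_{y_0}(y_1)\rho_{y_1}(y)^2dy_1$, as one sees
by integrating only over $|y_1-y|\leq1$. Therefore
$\|z\|_1\leq CM_{q/2}$. We combine \eqref{e:energy} with \eqref{e:nash},
taking for $\tau$ a small multiple of $q^{-2}$:
\[
\frac d{dt}\int z^2d\mu+\int z^2d\mu\leq Cq^{N+2}M_{q/2}^2 .
\]
Together with \eqref{e:init}, this gives
$M_q\leq Cq^{N+2}\max(1,M_{q/2})^2$ for $q\geq2q_0$.

Let $q_j=2^jq_0$ and $\mu_j=\max(1,M_{q_j})^{1/q_j}$. Then
$\mu_j\leq(Cq_j^{N+2})^{1/q_j}\mu_{j-1}$, and the product of these factors
converges. Letting $j\to\infty$ and using \eqref{e:start}, we conclude that
$V\leq Ce^{CT}$ on $[0,T]$. Since $|\n w|\leq\Theta V$, this proves
\eqref{e:grad}.\qed

\section{Comparison principles}\label{s:comp}

\subsection{The limit problem}

\begin{defi}\label{d:visc}
A bounded upper semicontinuous function $w$ on $\T\times[0,\infty)$ is a
\emph{sub-solution} of \eqref{e:E} if the following holds. Whenever $\psi$
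is smooth and $w-\psi$ has a local maximum at a point with $t>0$, we have at
this point
\[
\psi_t\leq\HH(x,\n\psi,D^2\psi)\ \text{ if }\n\psi\neq0,\qquad
\psi_t\leq0\ \text{ if }\n\psi=0\text{ and }D^2\psi=0 .
\]
Super-solutions are lower semicontinuous and are defined with local minima
and the reverse inequalities. A solution is both a sub- and a
super-solution.
\end{defi}

This is the form of the usual definition introduced by Barles and Georgelin
\cite{BG}; see also \cite{Giga}. Since
$\HH(x,\lambda p,\lambda X+\mu\,p\otimes p)=\lambda\HH(x,p,X)$ for
$\lambda>0$, a smooth function of a solution is again a solution, provided
that this function has positive derivative.

The next lemma is a standard doubling argument. Continuity of $F$ is enough
for it because one of the two functions is Lipschitz.

\begin{lem}\label{l:lipcomp}
Assume \eqref{e:A} and that $F$ is continuous. Let $w^-$ be a sub-solution
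and $w^+$ a super-solution with $w^-\leq w^+$ at $t=0$. If one of them is
Lipschitz on $\T\times[0,T]$ for every $T$, then $w^-\leq w^+$.
\end{lem}

\begin{proof}
Otherwise there are $T,\eta>0$ such that $w^--w^+-\eta/(T-t)$ has a positive
maximum on $\T\times[0,T)$. For $\tau>0$, let $(x,t,y,s)$ maximize
\[
w^-(x,t)-w^+(y,s)-\frac{|x-y|^4+|t-s|^2}{4\tau}-\frac\eta{T-t}
\]
over $x,y\in\R^N$, $t\in[0,T)$ and $s\in[0,T+1]$. As $\tau\to0$ we have
$(|x-y|^4+|t-s|^2)/\tau\to0$, and $0<t,s<T+1$ for small $\tau$. By the
Lipschitz assumption, $p=|x-y|^2(x-y)/\tau$ stays bounded.

If $x=y$, the second condition in Definition \ref{d:visc} applies to both
functions. It gives
$\frac{t-s}{2\tau}+\frac\eta{(T-t)^2}\leq0\leq\frac{t-s}{2\tau}$, which is
impossible. Hence $p\neq0$. The theorem on sums \cite[Theorem 3.2]{CIL}
provides symmetric matrices $X$, $Y$ such that
\[
\frac\eta{T^2}\leq\HH(x,p,X)-\HH(y,p,Y),\qquad
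X\xi\cdot\xi-Y\xi'\cdot\xi'\leq C\frac{|x-y|^2}\tau|\xi-\xi'|^2
\]
for all $\xi,\xi'$. By \eqref{e:A}, the matrix
$A^{1/2}=(A+\nu\otimes\nu)^{1/2}-\nu\otimes\nu$ is Lipschitz in $x$. Taking
for $\xi$ and $\xi'$ its columns at $x$ and at $y$, with $\nu=p/|p|$, we
obtain
\[
\frac\eta{T^2}\leq C\frac{|x-y|^4}\tau+|p|\,|F(x,\nu)-F(y,\nu)| .
\]
The right-hand side tends to zero, a contradiction.
\end{proof}

\begin{prop}\label{p:wp}
Assume \eqref{e:A} and that $F$ is admissible. Then {\rm(i)} and {\rm(ii)}
hold for equation \eqref{e:E}.
\end{prop}

\begin{proof}
Let $u_0$ be smooth. By Proposition \ref{p:grad}, a subsequence of the
solutions $w^\delta$ of \eqref{e:approx} converges locally uniformly to a
function $w$. This function is Lipschitz on bounded time intervals and
satisfies \eqref{e:lip}.

Suppose that $w-\psi$ has a local maximum at $(x_0,t_0)$, with $t_0>0$.
Adding $|x-x_0|^4+|t-t_0|^2$ to $\psi$, we may assume that it is strict.
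Then $w^\delta-\psi$ has local maxima at points tending to $(x_0,t_0)$, and
there
\[
\psi_t\leq\sum_{i,j\le N}\At^{ij}\partial_{ij}\psi
+\sum_{i\le N}\Bt^i\partial_i\psi,\qquad
n=\frac{(\n\psi,-\delta)}{\sqrt{\delta^2+|\n\psi|^2}} .
\]
If $\n\psi(x_0,t_0)\neq0$, then $n$ tends to $(\n\psi/|\n\psi|,0)$ and the
right-hand side tends to $\HH(x_0,\n\psi,D^2\psi)$. If $\n\psi$ and
$D^2\psi$ vanish at $(x_0,t_0)$, it tends to $0$. Minima are treated in the
same way. Thus $w$ is a solution.

Now let $w^\pm$ be as in (i), and let $\eta>0$. Since $w^-(\cdot,0)$ is
upper semicontinuous and $w^+(\cdot,0)$ is lower semicontinuous, there is a
smooth $u_0$ with $w^-(\cdot,0)\leq u_0\leq w^+(\cdot,0)+\eta$. Let $w$ be
the Lipschitz solution with this datum. Two applications of Lemma
\ref{l:lipcomp} give $w^-\leq w\leq w^++\eta$. This proves (i).

By (i), solutions are unique and the solution map does not increase
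distances in the uniform norm. A solution for a continuous datum is
therefore obtained as a uniform limit of solutions for smooth data.
\end{proof}

\begin{rem}
The solution does not depend on how the medium is smoothed. More precisely,
let $u_0$ be smooth and let $L$ bound $|\n w|$ on $[0,T]$. Let $w'$ be any
solution with the same datum, the same $A$ and a continuous force $F'$. On
$[0,T)$, the functions $w\pm Lt\|F-F'\|_{L^\infty}$ are Lipschitz super- and
sub-solutions for $F'$. The proof of Lemma \ref{l:lipcomp} gives
$|w-w'|\leq Lt\|F-F'\|_{L^\infty}$ there.\qed
\end{rem}

\subsection{The Allen-Cahn equation}

We set
\[
\LL z=z_t-\Delta_\phi z-\ep^{-2}f(z)-\ep^{-1}g\,\ell(z).
\]
Fix $u_0\in C(\T)$ and $M\geq1$ with $|u_0|\leq M$. We modify $f$ outside
$[-M-1,M+1]$, keeping its sign, so that it is globally Lipschitz. By Lemma
\ref{l:gen} below, this has no effect on $\ue$ for small $\ep$.

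Since $a_p(x,\cdot)$ is strongly monotone and Lipschitz, Problem $(P^\ep)$
has a unique weak solution, which is locally in $L^2_tH^1_x$ with
$\ue_t\in L^2_tH^{-1}_x$. It is bounded on bounded time intervals and
continuous up to $t=0$ by the De Giorgi-Nash theory \cite[Chapter V]{LSU}.
The following is a local form of \cite[Proposition 4.4]{AGHMS}.

\begin{lem}\label{l:weak}
Let $Q=\overline D\times[t_1,t_2]$, where $D$ is a ball or $\T$. Let
$z\in C^{2,1}(Q)$ satisfy $\LL z\leq0$ almost everywhere, and $z\leq\ue$ on
the parabolic boundary $\partial_pQ$. Then $z\leq\ue$ in $Q$. The same holds
with all inequalities reversed.
\end{lem}

\begin{proof}
We test the difference of the two equations with $(z-\ue)^+m$. The diffusion
term has a good sign because $a_p(x,\cdot)$ is monotone. Hence
$\int((z-\ue)^+)^2m\,dx$ satisfies a linear Gronwall inequality, and it
vanishes at $t=t_1$.
\end{proof}

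\section{Generation of the interface}\label{s:gen}

We let the solution evolve for a time $t^\ep=\ep^{3/2}$. This is longer than
the true generation time, which is of order $\ep^2|\ln\ep|$ \cite{AGHMS},
but it is short enough for our purpose.

\begin{lem}\label{l:gen}
The following hold for all small $\ep$.
\begin{enumerate}
\item[(a)] We have $|\ue|\leq M$ for $t\geq0$, and
$-\ep^2\leq\ue\leq1+\ep^2$ for $t\geq t^\ep$.
\item[(b)] If $0<r\leq1$ and $u_0>\theta$ on $\overline B_{2r}(x_0)$, then
$\ue(\cdot,t^\ep)\geq1-\ep^2$ on $\overline B_r(x_0)$. Here the smallness of
$\ep$ may depend on the ball.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_\ep^\pm=f\pm\ep\|g\|_{L^\infty}|\ell|$. The function $\ell$ vanishes
at $0$ and $1$, which are simple zeros of $f$. Hence, for fixed $\delta>0$
and small $\ep$,
\[
|f^\pm_\ep-f|\leq\tfrac12|f|\quad\text{on }
[-M,M]\setminus(\theta-\delta,\theta+\delta).
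\]
A solution of $y'=f_\ep^\pm(y)$ starting in this set therefore converges
monotonically to $0$ or $1$, at an exponential rate independent of $\ep$.
The function $y(t/\ep^2)$ is a super-solution for the sign $+$ and a
sub-solution for the sign $-$. Taking $y(0)=\pm M$, and noting that
$t^\ep/\ep^2=\ep^{-1/2}$, we obtain (a).

For (b), choose $\delta\in(0,1-\theta)$ with $u_0\geq\theta+\delta$ on
$\overline B_{2r}(x_0)$. Let $y'=f_\ep^-(y)$ with $y(0)=\theta+\delta$. On
$\overline B_{2r}(x_0)\times[0,t^\ep]$ we set
\[
z=y(t/\ep^2)-\varphi,\qquad
\varphi=(M+1)\exp\Big(\frac{|x-x_0|^2-4r^2}\ep+\frac{\Lambda t}{\ep^2}\Big).
\]
By \eqref{e:lap} and the Lipschitz continuity of $f$ and $\ell$, we have
$\LL z\leq(C-\Lambda)\ep^{-2}\varphi$. This is negative if $\Lambda$ is a
large constant. Moreover $z\leq u_0$ at $t=0$, and $z\leq-M\leq\ue$ on the
lateral boundary. Lemma \ref{l:weak} gives $\ue\geq z$. On
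$\overline B_r(x_0)$ we thus have
\[
\ue(\cdot,t^\ep)\geq1-Ce^{-c/\sqrt\ep}
-(M+1)e^{-3r^2/\ep+\Lambda/\sqrt\ep}\geq1-\ep^2 .\qedhere
\]
\end{proof}

\section{Motion of the interface}\label{s:motion}

Let $\ut(x,t)=\ue(x,t+t^\ep)$. We say that a set
$E\subset\T\times[0,\infty)$ is \emph{good} if
\[
\liminf_{\ep\to0}\ \inf_E\frac{\ut-1}\ep\geq0 .
\]
We denote by $G$ the set of points which have a good relative neighborhood
in $\T\times[0,\infty)$. This set is relatively open, and its compact
subsets are good. We shall prove that its characteristic function $\chi_G$
is a super-solution of \eqref{e:E}.

The layer profile is the solution $U$ of $U'=\ell(U)$ with $U(0)=\theta$. It
increases from $0$ to $1$ and satisfies $U''+f(U)=0$. It approaches its
limits exponentially fast, and $U'$, $U''$ decay exponentially; see
\cite[Lemma 3.1]{AGHMS}.

\subsection{Construction of sub-solutions}

\begin{lem}\label{l:prop}
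Let $Q=\overline D\times[t_1,t_2]$, where $D$ is a ball and $t_1\geq0$. Let
$\psi$ be smooth near $Q$, and suppose that
\[
\n\psi\neq0\quad\text{and}\quad\psi_t<\HH(x,\n\psi,D^2\psi)
\qquad\text{on }\Gamma:=Q\cap\{\psi=0\}.
\]
If $\partial_pQ\cap\{\psi\geq0\}$ has a good relative neighborhood in
$\partial_pQ$, then every compact subset of $Q\cap\{\psi>0\}$ is good.
\end{lem}

The sub-solutions of \cite{AGHMS} are built on the Finsler distance
function, which is not regular enough under (H2). We use an approximate
distance function instead.

\begin{proof}
\emph{Step 1: choice of the constants.} Let $\rho$ be a positive $C^1$
function near $Q$ which equals $\phi(x,\n\psi)$ near $\Gamma$. Choose
$\kappa_0>0$ such that
\[
\frac{\psi_t-\HH(x,\n\psi,D^2\psi)}\rho\leq-\kappa_0\quad\text{on }\Gamma .
\]
There is $c_0>0$ such that $f'(U)\leq-c_0$ outside a compact interval, and
on this interval $U'$ has a positive minimum. Hence, for all small
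$\sigma>0$,
\begin{equation}\label{e:sigma}
\kappa_0U'-\sigma f'(U)\geq c_0\sigma\quad\text{on }\R .
\end{equation}
We fix such a $\sigma$, and then $\eta>0$ with
\begin{equation}\label{e:eta}
\eta\,\sup_{\xi\in\R}\big(U'(\xi)+2|\xi U''(\xi)|\big)\leq\tfrac12c_0\sigma .
\end{equation}

\emph{Step 2: normalization of $\psi$.} Near $\Gamma$, consider the
continuous function
\[
\beta=\phi_p(x,\n\psi)\cdot\n\rho/\rho .
\]
Let us replace $\psi$ by $\psi e^{c\psi}$, where $c=c(x,t)$ is smooth, and
redefine $\rho$ accordingly. The sign of $\psi$ does not change. On $\Gamma$,
the quantities $\psi_t$, $\n\psi$ and $\rho$ do not change, while $D^2\psi$
increases by $2c\n\psi\otimes\n\psi$. So $\HH(x,\n\psi,D^2\psi)$ is
unchanged on $\Gamma$, and $\beta$ becomes $\beta+2c\rho$. Choosing $c$
uniformly close to $-\beta/(2\rho)$ on $\Gamma$, we may assume that
\[
|\beta|\leq\eta\quad\text{on }\Gamma .
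\]

\emph{Step 3: the approximate distance.} Let $\rho_\ep$ be the mollification
of $\rho$ in $(x,t)$ at scale $\ep$, with an even kernel. Since
$\rho\in C^1$, we have, uniformly in $Q$,
\[
\rho_\ep-\rho=o(\ep),\qquad\rho_\ep\to\rho\ \text{ in }C^1,\qquad
D^2\rho_\ep=o(1/\ep).
\]
We set $d=\psi/\rho_\ep$ and $\xi=d/\ep$. Then
\[
\n d=\frac{\n\psi-d\n\rho_\ep}{\rho_\ep},\qquad
D^2d=\frac{D^2\psi-\n d\otimes\n\rho_\ep-\n\rho_\ep\otimes\n d
-d\,D^2\rho_\ep}{\rho_\ep}.
\]
Consider the region $|d|\leq\sqrt\ep$, which shrinks to $\Gamma$. Below,
$o(1)$ is uniform in this region. Taylor's formula gives
\begin{equation}\label{e:eik}
2a(x,\n d)=1-2\beta d+o(\ep)(1+|\xi|).
\end{equation}
Since $a_{pp}(x,\n\psi)\n\psi=\rho\,\phi_p(x,\n\psi)$ and
$d\,D^2\rho_\ep=o(1)\xi$, we also have
\[
\Delta_\phi d=\frac{\Delta_\phi\psi}\rho-2\beta+o(1)(1+|\xi|).
\]
From $a_p(x,\n\psi)=\rho\,\phi_p(x,\n\psi)$ we get
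$\Delta_\phi\psi=\HH(x,\n\psi,D^2\psi)-\rho g+\rho\beta$. Finally
$d_t=\psi_t/\rho+o(1)$. Altogether,
\begin{equation}\label{e:dt}
d_t-\Delta_\phi d-g\leq-\kappa_0+\eta+o(1)(1+|\xi|).
\end{equation}

\emph{Step 4: the sub-solution.} Let $z=U(d/\ep)-\sigma\ep$. For
$|d|\leq\sqrt\ep$, the homogeneity of $a$ and the identities $U''=-f(U)$ and
$U'=\ell(U)$ give
\[
\ep\LL z=U'(d_t-\Delta_\phi d-g)+\frac{U''}\ep\big(1-2a(x,\n d)\big)
+\sigma f'(U)+O(\ep).
\]
We use \eqref{e:eik}, \eqref{e:dt} and the decay of $U'$ and $U''$, and then
\eqref{e:sigma} and \eqref{e:eta}:
\[
\ep\LL z\leq-\kappa_0U'+\sigma f'(U)+\eta\big(U'+2|\xi U''|\big)+o(1)
\leq-\tfrac12c_0\sigma+o(1).
\]
For $|d|\geq\sqrt\ep$, the quantities $U'$, $U''$, $f(U)$ and $\ell(U)$ are
$O(e^{-c/\sqrt\ep})$. By \eqref{e:lap},
\[
\ep\LL z=\sigma f'(U)+o(1)\leq-c_0\sigma+o(1)
\]
almost everywhere in this region. Hence $\LL z\leq0$ almost everywhere in
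$Q$ for small $\ep$.

\emph{Step 5: comparison.} On the good neighborhood of
$\partial_pQ\cap\{\psi\geq0\}$, we have $z\leq1-\sigma\ep\leq\ut$ for small
$\ep$. On the rest of $\partial_pQ$, the function $\psi$ is bounded above by
a negative constant. There, by Lemma \ref{l:gen}(a),
\[
z\leq Ce^{-c/\ep}-\sigma\ep\leq-\ep^2\leq\ut .
\]
Lemma \ref{l:weak} yields $\ut\geq z$ in $Q$. On a compact subset of
$\{\psi>0\}$ this gives $\ut\geq1-\sigma\ep-o(\ep)$. Since $\sigma$ is
arbitrarily small, the lemma follows.
\end{proof}

\subsection{The limit phase is a super-solution}

\begin{prop}\label{p:super}
The set $G$ contains $\{u_0>\theta\}\times\{0\}$, and $\chi_G$ is a
super-solution of \eqref{e:E}.
\end{prop}

\begin{proof}
We first consider shrinking balls. Since $|\HH(x,p,X)|\leq C(|p|+|X|)$,
there is a constant $\Lambda$ such that
$\psi=r^2-|x-x_0|^2-\Lambda(t-t_1)$ satisfies $\psi_t<\HH$ for
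$0<|x-x_0|\leq1$. Let $r\leq1/2$. We apply Lemma \ref{l:prop} with
$D=B_{2r}(x_0)$ and any $t_2<t_1+r^2/\Lambda$, and obtain:
\begin{equation}\label{e:ball}
\begin{gathered}
\text{if $\overline B_{2r}(x_0)\times\{t_1\}$ is good, then so are the
compact subsets of}\\
\big\{t\geq t_1,\ |x-x_0|^2+\Lambda(t-t_1)<r^2\big\}.
\end{gathered}
\end{equation}
The first assertion follows from Lemma \ref{l:gen}(b) and \eqref{e:ball}
with $t_1=0$.

The function $\chi_G$ is lower semicontinuous. Suppose that $\chi_G-\psi$
has a local minimum, equal to zero, at $(x_0,t_0)$ with $t_0>0$. If
$(x_0,t_0)\in G$, then $\psi$ has a local maximum there. So $\n\psi=0$ and
$\psi_t=0$, as required. Assume now that $(x_0,t_0)\notin G$. Then
$\psi(x_0,t_0)=0$, and $\{\psi>0\}\subset G$ near this point. We argue by
contradiction in each of the two cases of Definition \ref{d:visc}.

Suppose that $\n\psi\neq0$ and $\psi_t<\HH(x_0,\n\psi,D^2\psi)$ at
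$(x_0,t_0)$. Let
\[
\tilde\psi=\psi-|x-x_0|^4-(t-t_0)^2+\kappa .
\]
By continuity, $\tilde\psi$ satisfies the same two conditions in a small
cylinder $Q$ centered at $(x_0,t_0)$. If $\kappa>0$ is small, the compact
set $\partial_pQ\cap\{\tilde\psi\geq0\}$ lies in $Q\cap\{\psi>0\}\subset G$.
Since $\tilde\psi(x_0,t_0)>0$, Lemma \ref{l:prop} shows that
$(x_0,t_0)\in G$. This is a contradiction.

Suppose next that $\n\psi=0$, $D^2\psi=0$ and $\psi_t=-c<0$ at $(x_0,t_0)$.
For small $\tau>0$ let $r^2=2\Lambda\tau$. Then
$\psi(x,t_0-\tau)=c\tau+o(\tau)>0$ for $|x-x_0|\leq2r$. Hence
$\overline B_{2r}(x_0)\times\{t_0-\tau\}$ is good. Since $\Lambda\tau<r^2$,
\eqref{e:ball} gives again $(x_0,t_0)\in G$.
\end{proof}

\section{Proof of Theorems \ref{t:main}, \ref{t:scal}, \ref{t:crit} and
Corollary \ref{c:ae}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
Assertions (i) and (ii) are contained in Proposition \ref{p:wp}. Let $w$ be
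the solution of $(P^0)$. The function $\tanh(w-\theta)$ is also a solution
of \eqref{e:E}. By Proposition \ref{p:super}, it lies below the
super-solution $\chi_G$ at $t=0$. It then follows from (i) that
$\tanh(w-\theta)\leq\chi_G$ for all times, and so
\[
\{w>\theta\}\subset G .
\]
Let $E$ be a compact subset of $\{w>\theta,\ t>0\}$. For small $\ep$, its
translates by $-t^\ep$ in time lie in a fixed compact subset of
$\{w>\theta\}$, which is good. Together with Lemma \ref{l:gen}(a), this
gives $\ue=1+o(\ep)$ uniformly on $E$.

Since $a$ is even, $1-\ue$ solves a problem of the same type, with the data
$-f(1-\cdot)$, $\ell(1-\cdot)$, $1-\theta$, $-g$ and $1-u_0$. Its force is
$-F(x,-\nu)$, which is admissible with the field $B(x,-\nu)$. The
corresponding level set solution is $1-w$. Hence $\ue=o(\ep)$ locally
uniformly in $\{w<\theta,\ t>0\}$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
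The fields $\zeta$ and $\partial_iZ_j$ are of class $\mathcal G_\alpha$. By
Proposition \ref{p:gauss}, they are almost surely all continuous and tame.
Fix such a realization. Then $Z\in C^1$, so (H1) and (H2) hold. By
\eqref{e:AF} and the chain rule, $F$ is a finite sum of the tame functions
$1$, $g_0$, $\zeta$ and $\partial_iZ_j$, multiplied by smooth functions of
$(x,Z(x),\nu)$. These coefficients are of class $C^1$ on $\T\times\Sp$. By
Lemma \ref{l:module} the force is admissible, and Theorem \ref{t:crit}
applies.
\end{proof}

Theorem \ref{t:scal} follows in the same way from Proposition \ref{p:riem}
and Theorem \ref{t:crit}.

\begin{proof}[Proof of Corollary \ref{c:ae}]
The solution of $(P^0)$ with datum $u_0+c$ is $w+c$. The sets
$\{w=\theta-c\}$ are pairwise disjoint, so at most countably many of them
have positive measure in $\T\times(0,\infty)$. For every other value of $c$,
the conclusion follows from (iii).
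\end{proof}

\end{document}
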